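# The CFR⁺ regret bound under behavioral constraints, by overwriting one information set at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farina, Kroer and Sandholm (2017) showed that CFR⁺ has average regret at most $\gamma|\mathcal I_1|\sqrt{m/T}$ when play at each information set is confined to a polytope with at most $m$ vertices. We give a half-page proof from the definitions. We overwrite the played strategies with the comparator, one information set at a time, and bound the gain of each overwrite by Pythagoras' theorem. The quantities in this bound are differences between payoffs of feasible strategies, so they need no separate estimate. As a result, $\gamma$ may be the range of expected payoffs in the constrained game itself. The original argument cannot give this constant.

## 1. Previous results and what is new

Counterfactual regret minimization (CFR) is due to Zinkevich et al. [1]. Its variant CFR⁺, which runs regret matching⁺ (RM⁺) at each information set, was analyzed by Tammelin et al. [2].

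The main theorem of Farina, Kroer and Sandholm [3, Theorem 5] concerns games in which player 1 must play from a polytope $Q^I$ at each information set $I\in\mathcal I_1$. If $Q^I$ has $m_I$ vertices, it bounds the average regret of CFR⁺ by

$$
\bar R_1^T\le \gamma\,|\mathcal I_1|\,\frac{\sqrt{\max_I m_I}}{\sqrt T},
\qquad \gamma=\max_{x,y}u(x,y)-\min_{x,y}u(x,y). \tag{FKS}
$$

The known routes to such a bound have four steps.

- **(A)** Decompose the total regret into local counterfactual regrets.
- **(B)** Reduce each local polytope problem to a problem on a simplex [3, Theorems 3 and 4].
- **(C)** Apply the regret bound for RM⁺ [2].
- **(D)** Estimate the size of the counterfactual regrets from the range of terminal payoffs.

Later simplifications concern (A). The proof in [3] modifies the induction in [1]. Laminar regret decomposition [4] gives a cleaner induction over subtrees. Regret circuits [5] and scaled extensions [6] derive CFR from operations on convex sets.

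The shortest route I know uses an exact identity: regret is the sum of the local regrets, weighted by the comparator's reach probabilities. The identity appears in Gibson et al. [7] and Zhou et al. [8], and remains in current use [9]. Bai et al. [10, Lemma E.1] obtain their decomposition by telescoping over layers, in the manner of the performance difference lemma [11]. Steps (B), (C) and (D) are still needed afterwards.

**What is new.** We carry out the regret-matching estimate inside a single telescoping step, on actual payoff differences.

1. **The proof is shorter and invokes no earlier result.** Step (A) shrinks to a formula for one information set, read off from the definition. Steps (B) and (D) disappear. Step (C) takes two displayed lines. There are no subtree regrets, sequence form or auxiliary games.
2. **It proves the strongest reading of (FKS).** The statement in [3] does not say whether $\gamma$ ranges over all strategies or only feasible ones. We obtain the second, smaller constant. Section 5 shows that the argument of [3] cannot.
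3. **It sharpens easily.** A few more lines replace $|\mathcal I_1|$ by $\sqrt{D|\mathcal I_1|}$ with the same $\gamma$, where $D$ is the largest number of moves player 1 makes in a play.

I claim no novelty for the two elementary devices used. Telescoping is credited above. The squared-norm argument goes back to Blackwell [12] and Hart and Mas-Colell [13], and to [2] for RM⁺.

## 2. Setting and statement

Consider a finite extensive-form game with chance and perfect recall. All information sets below belong to player 1. The case of player 2 is symmetric.

Perfect recall means that all nodes of an information set $I$ are preceded by the same list of player 1's (information set, action) pairs. Call the length of this list the *depth* of $I$. Depth increases along every play. So a play through $I$ meets $I$ once, meets only shallower sets before it, and meets only deeper sets after it.

At each $I$ we are given a nonempty polytope $Q^I$ of distributions on the action set $A(I)$. Its vertex set is $B^I$, and $m_I=|B^I|$. A behavioral strategy $x=(x^I)_I$ is *feasible* if $x^I\in Q^I$ for all $I$. Player 1's expected payoff is $u(x,y)$.

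In round $t$ the players use $x_t$ and $y_t$. For a node $h$, write:

- $\pi_t(h)$ for the product of the probabilities of the moves of chance and player 2 on the path to $h$;
- $U_t(h)$ for the expected payoff when play starts at $h$ and follows $(x_t,y_t)$.

The *counterfactual regret* of $q\in Q^I$ is

$$
g_t^I(q)=\sum_{h\in I}\pi_t(h)\sum_{a\in A(I)}\bigl(q(a)-x_t^I(a)\bigr)\,U_t(ha). \tag{1}
$$

It is affine in $q$ and vanishes at $q=x_t^I$.

**The algorithm.** Constrained CFR⁺ [3] keeps one weight for each vertex $b\in B^I$. It starts from $r_0^I=0$ and sets

$$
x_t^I=\frac{\sum_b r_{t-1}^I(b)\,b}{\sum_b r_{t-1}^I(b)},
\qquad
r_t^I(b)=\max\bigl\{0,\ r_{t-1}^I(b)+g_t^I(b)\bigr\}. \tag{2}
$$

If $r_{t-1}^I=0$, then $x_t^I$ is any point of $Q^I$.

**Theorem.** *Let $y_1,\dots,y_T$ be arbitrary, and let $x_1,\dots,x_T$ be given by (2). Suppose that $|u(x,y_t)-u(x',y_t)|\le\gamma$ for all $t$ and all feasible $x,x'$. Then every feasible $\hat x$ satisfies*

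$$
\sum_{t=1}^T\bigl(u(\hat x,y_t)-u(x_t,y_t)\bigr)\le\gamma\sum_{I\in\mathcal I_1}\sqrt{m_I T}.
$$

The $\gamma$ of (FKS) satisfies the hypothesis under either reading. Dividing by $T$ and maximizing over $\hat x$ gives (FKS).

## 3. Proof

Take the list of played strategies $x_1,\dots,x_T$. Go through the information sets in order of nondecreasing depth. At each $I$, overwrite the component at $I$ by $\hat x^I$ in all $T$ strategies. The algorithm is not rerun, and $x_t,U_t,g_t^I,r_t^I$ keep their original meanings.

The strategies stay feasible, and at the end they all equal $\hat x$. The regret is therefore the total payoff gained in this process. It suffices to show that the step at $I$ gains at most $\gamma\sqrt{m_IT}$. Fix $I$ and write $g_t,r_t$ for $g_t^I,r_t^I$.

**The effect of one overwrite.** Suppose that at this step we put any $q\in Q^I$ in place of $x_t^I$. Plays that avoid $I$ are unaffected. Before $I$, player 1 already follows $\hat x$. So a node $h\in I$ is reached with probability $w\,\pi_t(h)$, where $w\ge0$ is the product of the $\hat x$-probabilities of her moves leading to $I$. This number does not depend on $t$, and by perfect recall it does not depend on $h$. After $I$, she still follows $x_t$. By (1),

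$$
\text{the payoff of round } t \text{ changes by exactly } w\,g_t(q). \tag{3}
$$

The strategy is feasible both before and after the change, so

$$
|w\,g_t(q)|\le\gamma\qquad\text{for all } q\in Q^I. \tag{4}
$$

**The sum over rounds.** View $r_t$ and $g_t$ as Euclidean vectors indexed by $B^I$. Since $g_t$ is affine, (2) gives

$$
\langle r_{t-1},g_t\rangle=\Bigl(\sum_b r_{t-1}(b)\Bigr)\,g_t(x_t^I)=0,
$$

and hence

$$
\|r_t\|^2\le\|r_{t-1}+g_t\|^2=\|r_{t-1}\|^2+\|g_t\|^2. \tag{5}
$$

Also, (2) gives $g_t\le r_t-r_{t-1}$ coordinatewise, so $\sum_t g_t\le r_T$. An affine function on $Q^I$ is largest at a vertex. By (3), (5) and (4), the gain of the step at $I$ is therefore

$$
w\sum_t g_t(\hat x^I)\ \le\ w\max_b r_T(b)\ \le\ w\|r_T\|\ \le\ \Bigl(\sum_{t,b}\bigl(w\,g_t(b)\bigr)^2\Bigr)^{1/2}\ \le\ \gamma\sqrt{m_IT}. \tag{6}
$$

This proves the theorem. ∎

## 4. Consequences

The proof of (FKS) is complete. This section records what else the same argument gives.

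### Perturbed games

Suppose that action $a$ at $I$ must have probability at least $p(a)\ge 0$, where $\tau=1-\sum_a p(a)>0$. A distribution $q$ meets these constraints exactly when $(q-p)/\tau$ is a distribution. So the vertices of $Q^I$ are the points $p+\tau e_a$, and $m_I=|A(I)|$. The theorem gives

$$
\bar R_1^T\le\gamma\,|\mathcal I_1|\sqrt{\max_I|A(I)|\,/\,T},
$$

which is the bound of [3, Theorem 6].

To match the algorithms, let $\phi_t(a)$ be the right side of (1) at $q=e_a$. Then (2) becomes

$$
x_t^I=p+\tau\frac{r_{t-1}}{\|r_{t-1}\|_1},
\qquad
r_t=\bigl[r_{t-1}+\tau\phi_t+\langle p,\phi_t\rangle\mathbf 1\bigr]^+ .
$$

These are the update formulas of [3, Algorithm 2].

### Sampled chance

The pseudocode of [3, Algorithm 2] samples chance moves, although the proof in [3] uses exact counterfactual regrets, as in (1).

Our proof allows the chance probabilities to change from round to round. It therefore also holds on every sample path for the sampled payoffs, with $\gamma$ the range of terminal payoffs. If the samples are drawn after $x_t$ and $y_t$ are chosen, the sampled payoffs are unbiased. Taking expectations then gives the same bound on the expected true regret against each fixed $\hat x$.

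### Ordinary CFR

Regret matching uses the weights $r_t=[\sum_{s\le t}g_s]^+$. They satisfy $0\le r_t\le[r_{t-1}+g_t]^+$ and $\sum_t g_t\le r_T$. So (5) and (6) hold unchanged, and the theorem covers the algorithm of [1] too.

### A sharper bound

**Corollary.** *Let $D$ be the largest number of moves player 1 makes in a play. Under the hypotheses of the theorem,*

$$
\sum_{t=1}^T\bigl(u(\hat x,y_t)-u(x_t,y_t)\bigr)\le\gamma\sqrt{D\,T\sum_I m_I}.
$$

*Proof.* Write $w_I$ for the weight $w$ at $I$. Let $\delta_t^I$ be the maximum minus the minimum of $w_Ig_t^I$ on $Q^I$. This function vanishes at $x_t^I$, so $|w_Ig_t^I|\le\delta_t^I$ on $Q^I$.

Fix a round $t$ and a depth $d$. Consider the feasible strategies that agree with $\hat x$ at smaller depths and with $x_t$ at greater depths. No play meets two sets of depth $d$. So the argument for (3) shows that choosing $q^I$ at these sets gives a payoff equal to a constant plus $\sum_{I\text{ of depth }d}w_Ig_t^I(q^I)$.

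Comparing the best and worst choices gives $\sum_{I\text{ of depth }d}\delta_t^I\le\gamma$. There are $D$ depths, so $\sum_I(\delta_t^I)^2\le D\gamma^2$. By (6) without its last inequality, followed by Cauchy–Schwarz, the regret is at most

$$
\sum_I\Bigl(m_I\sum_t(\delta_t^I)^2\Bigr)^{1/2}
\le\Bigl(\sum_I m_I\Bigr)^{1/2}\bigl(TD\gamma^2\bigr)^{1/2}. \qquad ∎
$$

Since $D\le|\mathcal I_1|$, this is never worse than (FKS). Zhou et al. [8] proved a bound of this square-root type for unconstrained CFR. Their bound uses a finer count of information sets but measures payoffs by their terminal range.

## 5. Why the original route loses the constant

The proof in [3] bounds regret by the unweighted sum of the positive local regrets. That sum can exceed the bound of the theorem when $\gamma$ is the payoff range of the constrained game.

Consider a game in which only player 1 moves. She first chooses *stop*, with payoff $0$, or *enter*. A perturbation forces her to stop with probability at least $1-\varepsilon$. After entering, she chooses freely at a set $J$ between payoffs $0$ and $1$.

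Feasible expected payoffs fill the interval $[0,\varepsilon]$, so $\gamma=\varepsilon$. The theorem bounds the cumulative regret by $2\varepsilon\sqrt{2T}$.

Start CFR⁺ with the uniform distribution at $J$. From round 2 onward it takes the better action there. Its cumulative local regret at $J$ is thus exactly $1/2$ for every $T\ge1$. This exceeds $2\varepsilon\sqrt{2T}$ whenever $\varepsilon<1/(4\sqrt{2T})$. Hence no argument that passes through the unweighted sum can prove the theorem with this $\gamma$.

Weighted decompositions such as [4, 7, 8] avoid this obstacle. To reach the same constant, they still need a bound on the weighted local regrets in terms of feasible payoffs. That bound is (4), which in the overwriting argument is just the hypothesis of the theorem.
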